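\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\NN{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Totally umbilical hypersurfaces]{Totally umbilical hypersurfaces\\ of homogeneous Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, locally, the spacelike and timelike totally umbilical hypersurfaces of locally homogeneous Lorentzian manifolds of dimension at least four. If such a hypersurface is not totally geodesic, then the ambient space is conformally flat, is conformal to a homogeneous plane wave, or belongs to one of three explicit families. We also determine the structure of the spaces containing a totally geodesic hypersurface, which extends a theorem of Nikolayevsky to Lorentzian signature.
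\end{abstract}

\keywords{totally umbilical, totally geodesic, photon surface, homogeneous spacetime, Killing field, plane wave}

\maketitle

\section{Introduction}

This work grew out of the classification of totally umbilical surfaces in homogeneous Riemannian three-manifolds, carried out in \cite{ST} and \cite{MS}. Outside the conformally flat spaces, examples that are not totally geodesic exist only in a few solvable groups. The four-dimensional geometry $\mathrm{Sol}^4_0$ was treated in \cite{DIV}. In every dimension, Nikolayevsky \cite{N} showed that a simply connected homogeneous Riemannian manifold with a totally geodesic hypersurface is a product, a warped product or a twisted product of a special kind.

In Lorentzian geometry these hypersurfaces have a physical meaning. A timelike hypersurface is totally umbilical exactly when it is a \emph{photon surface}, that is, when light rays tangent to it remain in it \cite{CVE,P}. For homogeneous Lorentzian manifolds, the classifications known to us treat one family of low-dimensional spaces at a time. See for instance \cite{CV,CSV,CPV} for the totally geodesic and parallel hypersurfaces of oscillator groups, non-reductive four-manifolds and G\"odel-type spacetimes. This leaves two general questions.
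\begin{enumerate}
\item Which homogeneous Lorentzian manifolds contain a totally umbilical hypersurface that is not totally geodesic, and which hypersurfaces occur?
\item What replaces Nikolayevsky's theorem in Lorentzian signature?
\end{enumerate}

We answer both questions locally, for non-degenerate hypersurfaces and in every dimension at least four. Null hypersurfaces and three-dimensional ambient spaces are not considered. Theorem \ref{theo1} answers the first question with a list of five cases. In two of them we determine the conformal class, which is all that umbilicity depends on: it is flat or contains a homogeneous plane wave. In the other three we determine the metric. It is a Siklos metric, a warped product over a surface, or a member of a family whose Weyl operator has non-real eigenvalues. Theorem \ref{theo2} answers the second question. Besides the analogues of Nikolayevsky's spaces, it contains two families built on a null Killing field.

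The method comes from Souam and Van der Veken \cite{SV}. They observe that a Killing field induces a conformal field on a totally umbilical hypersurface, and they move the hypersurface by the flow to recover the ambient metric. We apply this to all Killing fields at once. A Killing field which is normal to the hypersurface at a point of non-zero mean curvature induces a conformal field with a zero at which its divergence does not vanish. This is very restrictive, but in Lorentzian signature it does not force flatness. We also borrow the use of the span of the normals and of Lie algebras acting on a line from \cite{N}, and the use of a Weyl connection adapted to a splitting from \cite{BM}.

\section{Preliminaries}

Everything is smooth and local: we fix a point $p$ and shrink its neighborhood whenever convenient. A family of vector fields is \emph{transitive} if its values span the tangent space. Throughout, $(M,g)$ is a Lorentzian manifold of dimension $n+1\geq4$ which is \emph{locally homogeneous}, in the sense that its local Killing fields are transitive at every point.

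We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,Z')=\la R(X,Y)Z,Z'\ra$. For a bilinear form $Q$, not necessarily symmetric, put
\begin{align*}
(Q\wedge g)(X,Y,Z,Z')={}&Q(X,Z')\la Y,Z\ra+Q(Y,Z)\la X,Z'\ra\\
&-Q(X,Z)\la Y,Z'\ra-Q(Y,Z')\la X,Z\ra .
\end{align*}
Then $R=W+P\wedge g$, where $W$ and $P$ are the Weyl and Schouten tensors.

Let $\Sigma$ be a non-degenerate hypersurface with unit normal $N$, and let $\varepsilon=\la N,N\ra$. It is \emph{totally umbilical}, with mean curvature $\lambda$, if $\nabla_XN=-\lambda X$ for all tangent $X$. It is \emph{totally geodesic} if moreover $\lambda=0$. A totally umbilical hypersurface remains so for $e^{-2\varphi}g$, and it becomes totally geodesic exactly when $N(\varphi)=-\lambda$.

A vector field $\xi$ is \emph{conformal with factor} $f$ if $\LL_\xi g=2fg$. It is \emph{homothetic} if $f$ is constant. The first part of the next lemma is the observation of \cite{SV} in the form we need.

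\begin{lemma}\label{lem1}
Let $\Sigma$ be totally umbilical and let $\xi$ be conformal with factor $f$. Write $\xi=T+\nu N$ along $\Sigma$, with $T$ tangent. Then $T$ is conformal on $\Sigma$ with factor $f+\nu\lambda$. Moreover $W(X,Y,Z,N)=0$ for all tangent $X,Y,Z$. If $\Sigma$ is totally geodesic, then also $R(X,Y,Z,N)=0$.
\end{lemma}

\begin{proof}
The first claim follows from $\la\nabla_X\xi,Y\ra=\la\nabla_XT,Y\ra-\nu\lambda\la X,Y\ra$. The Codazzi equation reads $R(X,Y,Z,N)=X(\lambda)\la Y,Z\ra-Y(\lambda)\la X,Z\ra$. Hence $W(X,Y,Z,N)=\omega(X)\la Y,Z\ra-\omega(Y)\la X,Z\ra$ for a one-form $\omega$. Since $W$ is trace-free, $\omega=0$.
\end{proof}

We shall use a theorem of Lie, see \cite[Chapter 2]{O}. A finite-dimensional transitive Lie algebra of vector fields $\tau(t)\partial_t$ near $0\in\R$ consists, in a suitable coordinate centered at $0$, of all fields for which $\tau$ is a polynomial of degree at most $d$. Here $d\in\{0,1,2\}$, and for $d=2$ the algebra is $\mathfrak{sl}_2(\R)$. We call such a $t$ a \emph{Lie coordinate}.

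A \emph{plane wave} is a Lorentzian manifold with a parallel null field $\ell$ such that $R(X,Y)=0$ and $\nabla_XR=0$ for all $X,Y\perp\ell$. Equivalently, see \cite{GL}, the metric is locally
$$2\,du\,dv+\la\Phi(u)y,y\ra\,du^2+|dy|^2,\qquad \ell=\partial_v,$$
with $\Phi(u)$ symmetric. The coordinates can be centered at any given point, and $2v\partial_v+y\cdot\partial_y$ is then a homothetic field with factor $1$ vanishing there. If $R\neq0$, then $\R\ell$ is the only null line annihilated by all $R(X,Y)$. The locally homogeneous plane waves are listed in \cite{BO}.

Suppose that $T$ is a conformal field on a Riemannian or Lorentzian manifold, with $T(p)=0$ and factor $1$ at $p$. Then $J=\nabla T(p)$ is the identity plus a skew-adjoint map. We call the real parts of the eigenvalues of an endomorphism its \emph{weights}, and we group its generalized eigenspaces accordingly. The weights of $J$ are
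\begin{equation}\label{weights}
1-\beta,\ 1,\ \ldots,\ 1,\ 1+\beta,\qquad \beta\geq0 .
\end{equation}
If $\beta>0$, the metric is Lorentzian and $1\pm\beta$ are simple eigenvalues with null eigenvectors $k_\pm$. The space of weight $1$ is then $\{k_-,k_+\}^\perp$. If a covariant tensor satisfies $\LL_TK=cK$ with $c\in\R$, then $K_p$ vanishes on every tuple of vectors whose weights do not add up to $c$.

The next lemma is a local form of results in \cite{A,AG}. We prove the version that we need.

\begin{lemma}\label{lem2}
Let $L$ be a Riemannian or Lorentzian manifold whose homothetic fields are transitive at $p$. Suppose that one of them, $T$, has factor $1$ and vanishes at $p$. Then, near $p$, $L$ is locally homogeneous, and it is flat or a plane wave. If it is not flat, then $\beta=1$ and $\ell$ has weight $2$.
\end{lemma}

\begin{proof}
Subtracting multiples of $T$, we see that the Killing fields are transitive. Suppose that $R\neq0$. Both $R$ and $\nabla R$ satisfy $\LL_TK=2K$. In a non-zero component of $R$, let $j$ be the number of arguments $k_-$ minus the number of arguments $k_+$. Then $4-j\beta=2$ and $|j|\leq2$, so $(\beta,j)=(2,1)$ or $(1,2)$.

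The map $\xi\mapsto(\xi(p),\nabla\xi(p))$ on Killing fields intertwines $-\mathrm{ad}\,T$ with $(J,\mathrm{ad}\,J)$. So every vector $X$ of weight $w$ is the value of a Killing field $\xi$ for which $\nabla\xi(p)$ raises weights by $w$. The weights of $\mathrm{ad}\,J$ on skew-adjoint maps lie in $\{0,\pm\beta\}$.

If $\beta=2$, then $w$ is odd. Hence $\nabla\xi(p)=0$ and $\nabla_XR=\LL_\xi R=0$, so $L$ is locally symmetric. By \cite{CW}, it is locally the product of a Riemannian symmetric space with a space of constant curvature or a symmetric plane wave. The curvature operator on bivectors raises weights by $2$ and is thus nilpotent. Therefore $L$ is a plane wave. Its null line is $J$-invariant, so it is $\R k_+$ or $\R k_-$. This forces $|j|=2$, a contradiction.

So $\beta=1$ and $j=2$. Thus $R$ annihilates $k_+$, and $R(X,Y)=0$ for $X,Y\perp k_+$. The line $\R k_+$ is determined by $R$, so it extends to a line field preserved by the Killing fields. Each of the maps $\nabla\xi(p)$ above preserves it because $w\geq0$, so the line field is parallel. Being annihilated by $R$, it has a parallel section $\ell$. Finally, the four curvature arguments in a non-zero component of $\nabla_XR$ have total weight at least $2$. Hence $\nabla_XR=0$ when $X$ has weight $1$ or $2$, that is, for $X\perp\ell$.
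\end{proof}

\section{The distribution spanned by the normals}

Let $\Sigma$ be a non-degenerate totally umbilical hypersurface of $M$ through $p$. Denote by $\g$ the Lie algebra of germs of Killing fields at $p$, by $\h$ the subalgebra of those vanishing at $p$, and by $G$ the local group of $\g$. \emph{Invariant} will mean $G$-invariant. Invariant functions are constant, and an invariant condition which holds at $p$ holds near $p$.

The pairs $(\gamma,y)\in G\times\Sigma$ with $\gamma(y)=p$ form a manifold, which is mapped smoothly to $T_pM$ by $(\gamma,y)\mapsto d\gamma(N_y)$. The images of all sufficiently small neighborhoods of $(\mathrm{id},p)$ have the same span $D_p$. Let $\NN$ be the image of such a neighborhood, chosen connected. The subspace $D_p$ is preserved by $\h$, so it extends to an invariant distribution $D$. Put $F=D^\perp$. By construction, the normals of $\Sigma$ and of its translates $\gamma(\Sigma)$ lie in $D$, so $F$ is tangent to all these hypersurfaces.

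Since $\NN$ is connected and spans $D_p$, and an endomorphism has finitely many eigenvalues, we have the following fact.
\begin{itemize}
\item[$(*)$] A linear map $D_p\to T_pM$ which sends each $N\in\NN$ to a multiple of itself is a multiple of the inclusion.
\end{itemize}
We identify bivectors with skew-adjoint maps.

\begin{lemma}\label{lem3}
Let $K$ be an algebraic curvature tensor on $T_pM$ such that $K(X,Y,Z,N)=0$ whenever $N\in\NN$ and $X,Y,Z\perp N$. Then $K$ is annihilated by $\Lambda^2D_p$.

Fix $N\in\NN$. Put $U=D_p\cap N^\perp$ and $E(X,Y)=K(N,X,Y,N)$ on $N^\perp$. Then there is $c\in\R$ such that, for $e\in U$ and $X,Y,Z\perp N$,
\begin{equation}\label{rot}
\begin{gathered}
K(X,Y,Z,e)=\varepsilon\big(\la X,e\ra E(Y,Z)-\la Y,e\ra E(X,Z)\big),\\
E(X,e)=c\la X,e\ra .
\end{gathered}
\end{equation}
If $\dim F\leq1$, then $M$ is conformally flat.
\end{lemma}

\begin{proof}
The hypothesis says that $K$ is invariant under the reflection in $N^\perp$ for each $N\in\NN$. Let $\mathfrak a$ be the Lie algebra of skew-adjoint maps annihilating $K$, and let $N_t$ be a smooth path in $\NN$. Differentiating the reflections shows that $\mathfrak a$ contains the map
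$$J_tX=\varepsilon\big(\la X,N_t\ra N_t'-\la X,N_t'\ra N_t\big).$$
The solution of $a_t'=J_ta_t$, $a_0=\mathrm{id}$, preserves $K$ and sends $N_0$ to $N_t$. So the spaces $\Delta_t=\{e:N_t\wedge e\in\mathfrak a\}$ satisfy $\Delta_t=a_t\Delta_0$. As $J_t$ takes values in $\Delta_t$, they do not depend on $t$. Hence $\NN\subset\Delta_0$, which means that $N_0\wedge D_p\subset\mathfrak a$. Taking brackets gives $\Lambda^2D_p\subset\mathfrak a$.

Evaluating $(N\wedge e)\cdot K=0$ on $(X,Y,Z,N)$ gives the first identity in \eqref{rot}. For $Z=e$ it shows that every non-zero $e\in U$ is an eigenvector of $E$, which gives the second.

By Lemma \ref{lem1} we may take $K=W$. Put $Q=E-\frac c2g$. By \eqref{rot}, the curvature tensor $W-\varepsilon Q\wedge g$ on $N^\perp$ vanishes as soon as one argument lies in $U$. If $\dim F\leq1$, then $U$ has codimension at most one in $N^\perp$, so this tensor is zero. As $W$ is trace-free, we get $\mathrm{tr}\,E=0$ and $(n-2)Q+(\mathrm{tr}\,Q)g+E=0$. Thus $E$ is a multiple of $g$, so $E=0$, $c=0$ and $W=0$.
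\end{proof}

\begin{proposition}\label{prop1}
Assume that $\dim D\geq2$. Assume also that $\dim F\geq2$ or that $\Sigma$ is totally geodesic. Then there is a metric $\hat g=e^{-2\varphi}g$ for which $D$ and $F$ are parallel and the translates of $\Sigma$ are totally geodesic.

The restriction of $d\varphi$ to $D+F$ is invariant. In particular, each $\xi\in\g$ is conformal for $\hat g$, with a factor $f_\xi=-\xi(\varphi)$ which is constant along $D+F$. If $\Sigma$ is totally geodesic for $g$, then $\varphi$ is constant along $D$. Any function which is constant along $D+F$ may be added to $\varphi$.
\end{proposition}

\begin{proof}
Let $V,V'$ be sections of $F$ and let $e\in D$. The expression $\la\nabla_XV,e\ra$ is tensorial. If $N$ is the normal of a translate of $\Sigma$, with mean curvature $\lambda$, then
\begin{equation}\label{umb}
\la\nabla_XV,N\ra=\lambda\la X,V\ra\qquad\text{for }X\perp N .
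\end{equation}
If $\dim F\geq2$, the metric does not vanish identically on $F$. By \eqref{umb} and linearity, there is then a unique linear form $\theta$ on $D$ with $\la\nabla_{V'}V,e\ra=\theta(e)\la V,V'\ra$. If $\Sigma$ is totally geodesic, we put $\theta=0$ on $D$. In both cases $\theta(N)=\lambda$ along every translate.

Fix $V$ and send $e$ to the vector dual to $X\mapsto\la\nabla_XV,e\ra-\theta(e)\la X,V\ra$. By \eqref{umb}, we can apply $(*)$ to this map. We obtain a linear form $\theta$ on $F$ such that
\begin{equation}\label{theta}
\la\nabla_XV,e\ra=\theta(e)\la X,V\ra-\theta(V)\la X,e\ra\qquad\text{for all }X .
\end{equation}
If $V=e$ is a section of $D\cap F$, it is null and the left side vanishes. So the two definitions agree on $D\cap F$, and $\theta$ is an invariant form on $D+F$. Extend it to a one-form on $M$ and consider the torsion-free connection
$$\nabla'_XY=\nabla_XY+\theta(X)Y+\theta(Y)X-\la X,Y\ra\theta^\sharp .$$
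It preserves orthogonality. By \eqref{theta} it preserves $F$, hence also $D$ and $D+F$. In particular $D+F$ is integrable. Its curvature is
$$R'=W+Q\wedge g+d\theta\otimes g,$$
where $Q(X,Y)=P(X,Y)-(\nabla_X\theta)(Y)+\theta(X)\theta(Y)-\frac12\la\theta,\theta\ra\la X,Y\ra$. We claim that $Q$ is symmetric on $D+F$.

Along a translate of $\Sigma$ we have $\nabla'_XN=\theta(X)N$. So $R'(X,Y,N,Z)=0$ for $X,Y,Z\perp N$, and Lemma \ref{lem1} gives $Q(X,N)=0$ for $X\perp N$. By $(*)$, there is $c'$ with $Q(X,e)=c'\la X,e\ra$ for all $X$ and all $e\in D$. Thus $Q$ is symmetric on $D$, and $Q(V,e)=0$.

Next we use $R'(N,Y,V,e)=0$. Choose $e\in D\cap N^\perp$ and $Y\perp N$ with $\la Y,e\ra=1$. The Weyl term vanishes by Lemma \ref{lem1}, and we get $Q(N,V)=0$. Hence $Q$ vanishes on $D\times F$. Choosing instead $e=N$ and $Y=V'$, we get
$$W(N,V',V,N)+Q(N,N)\la V,V'\ra+\varepsilon Q(V',V)=0 .$$
So $Q$ is symmetric on $F$, and the claim is proved.

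It follows that $\theta$ is closed on the leaves of $D+F$. We can therefore choose its extension to be $-d\varphi$ for a function $\varphi$. Then $\nabla'$ is the Levi-Civita connection of $e^{-2\varphi}g$, and all the assertions follow.
\end{proof}

If $D$ is non-degenerate, then $\hat g$ is a product metric. The degenerate case is described next.

\begin{proposition}\label{prop2}
In the situation of Proposition \ref{prop1}, suppose that $D$ is degenerate.
\begin{itemize}
\item[(1)] The line field $D\cap F$ is spanned by a $\hat g$-parallel null field $\ell=\hat\nabla u$, with $u(p)=0$. In Fermi coordinates around $\Sigma=\{z=0\}$,
\begin{equation}\label{normalform}
\hat g=\hat g_\Sigma+dz^2+h(u,z)\,du^2,
\end{equation}
where $h(u,0)=h_z(u,0)=0$. We put $\mu=-\frac12h_{zz}$.
\item[(2)] For $\xi\in\g$, the functions $\tau_\xi=\xi(u)$ and $f_\xi$ depend only on $u$, the function $\tau_\xi'-2f_\xi$ is constant, and
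\begin{equation}\label{laws}
[\xi,\ell]=(\tau_\xi'-2f_\xi)\ell,\qquad \xi(\mu)+2\tau_\xi'\mu=-f_\xi'' .
\end{equation}
One can choose $\varphi$ so that $u$ is a Lie coordinate for the fields $\tau_\xi\partial_u$.
\item[(3)] Suppose that all $\tau_\xi$ are polynomials of degree at most two. Then either $\mu_z\equiv0$, or the following holds: $\mu\mu_z\neq0$, the leaves of $F$ are the level sets of $(u,z)$, the function $\sigma=e^{-\varphi}$ is a constant multiple of $\mu/\mu_z$, and $\sigma_z\equiv\lambda(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof inner products refer to $\hat g$.

(1) Let $\ell$ span $D\cap F$, so that $D+F=\ell^\perp$ and $N$ is spacelike. By Lemma \ref{lem1}, we can apply Lemma \ref{lem3} to $K=\hat R$. Since $D$ is parallel, $\hat R(N,V)=0$ for $V\in F$, so $F$ lies in the kernel of $E$. As $\ell\in U\cap F$, we have $c=0$. The kernel of $E$ thus contains $U+F=\ell^\perp\cap N^\perp$, and $E=\mu\la\cdot,\ell\ra^2$ for some function $\mu$.

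The group generated by $\Lambda^2D$ fixes $\ell$, and it is transitive up to sign on the unit vectors of $D$. Hence, for every unit $e\in D$ and all $X,Y,Z\perp e$,
\begin{equation}\label{curv}
\hat R(X,Y,Z,e)=0,\qquad \hat R(e,X,Y,e)=\mu\la X,\ell\ra\la Y,\ell\ra .
\end{equation}
Together with \eqref{rot}, applied to $\ell\in U$, this gives $\hat R(\cdot,\cdot)\ell=0$. So $\ell$ can be chosen parallel, and then $\ell=\hat\nabla u$.

Since $D$ and $\ell$ are parallel, \eqref{curv} remains true when $\hat R$ and $\mu$ are replaced by their derivatives in any direction. Take $X\in\ell^\perp\cap e^\perp$, and $k\perp e$ with $\la k,\ell\ra=1$. The second Bianchi identity gives
\begin{equation}\label{bianchi}
X(\mu)=-(\hat\nabla_e\hat R)(k,X,k,e)-(\hat\nabla_k\hat R)(X,e,k,e)=0 .
\end{equation}
In Fermi coordinates $\partial_z$ stays in $D$, so $\mu=\mu(u,z)$. Define $h$ by $h_{zz}=-2\mu$ and $h(u,0)=h_z(u,0)=0$. By \eqref{curv}, the endomorphism $\frac12h_z\,du\otimes\ell$, whose square is zero, solves the Riccati equation for $\hat\nabla\partial_z$ with initial value $0$. This proves \eqref{normalform}.

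(2) The field $\xi$ preserves $\ell^\perp$, so $\tau_\xi$ depends only on $u$. The same holds for $f_\xi$ by Proposition \ref{prop1}. The formula for $[\xi,\ell]$ follows from $\ell=\hat\nabla u$. This bracket is conformal, while $\LL_{\chi(u)\ell}\,\hat g=2\chi'du^2$, so its coefficient is constant. The second formula in \eqref{laws} follows from \eqref{curv} and
$$\LL_\xi\hat R=2f_\xi\hat R-(\hat\nabla df_\xi)\wedge\hat g,\qquad \hat\nabla df_\xi=f_\xi''du^2 .$$
If $\tilde u(u)$ is any new coordinate with $\tilde u'>0$, then $\ell$ is parallel for $\tilde u'\hat g$ and is the gradient of $\tilde u$. So $u$ can be made a Lie coordinate.

(3) Now $f_\xi''=0$, so $\xi(\mu)=-2\tau_\xi'\mu$. Thus each of $\mu$ and $d\mu|_{\ell^\perp}$ vanishes everywhere or nowhere. Suppose that $\mu_z\neq0$. Then $\mu\neq0$. Also $\dim D=2$, since otherwise \eqref{bianchi} would give $d\mu=0$ on $\ell^\perp$. So the leaves of $F$ are the level sets of $(u,z)$, and $\xi(z)$ is a function of $(u,z)$. Differentiating $\la dz,dz\ra=1$ along $\xi$ gives $\partial_z(\xi(z))=f_\xi$. Hence $\xi(\mu_z)=-(2\tau_\xi'+f_\xi)\mu_z$. Since $\xi(\sigma)=f_\xi\sigma$, the function $\sigma\mu_z/\mu$ is invariant. Then $\sigma=\sigma(u,z)$, and $\sigma_z$ is invariant too. Its value at $p$ is $-\sigma\varphi_z=\lambda(p)$, because $\sigma\partial_z$ is the unit normal for $g$.
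\end{proof}

\begin{remark}\label{rem1}
For a metric of the form \eqref{normalform} we have $\hat\nabla dz=\frac12h_z\,du^2$. So $\{z=\zeta(u)\}$ is totally geodesic if and only if $2\zeta''=h_z(u,\zeta)$. Moving points along $\ell$ for a time $\chi(u,z)$ adds $2\,du\,d\chi$ to the metric. If we drop the initial conditions on $h$, this allows us to remove from $h$ any function of $u$, and to replace $z$ by $z+z_0(u)$ while keeping the form \eqref{normalform}.
\end{remark}

\begin{proposition}\label{prop3}
Suppose that $\dim D=1$. Then $N$ extends to an invariant field and $\lambda$ is constant. Let $g_0$ be any metric in the conformal class of $\Sigma$. There are coordinates $(t,y)\in\R\times\Sigma$ in which $\Sigma=\{t=0\}$ and
\begin{equation}\label{line}
N=q\,\partial_t,\qquad g=\varepsilon q^{-2}dt^2+\sigma^{-2}g_0,\qquad q\,\sigma_t=\lambda\sigma ,
\end{equation}
for positive functions $q$ and $\sigma$. Every $\xi\in\g$ has the form $\tau_\xi(t)\partial_t+T_\xi$, where $T_\xi$ is conformal for $g_0$ with some factor $f_\xi$, and
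\begin{equation}\label{linelaws}
\xi(q)=\tau_\xi'q,\qquad \xi(\sigma)=f_\xi\sigma .
\end{equation}
If $\xi=cN$ at $(0,y)$, then $\tau_\xi=c\,q(\cdot,y)$. In particular $\tau_\xi=0$ for $\xi\in\h$.
\end{proposition}

\begin{proof}
The unit section $N$ of $D$ is invariant. The identity $\nabla_XN=-\lambda(p)X$ for $X\perp N$ holds at $p$, hence near $p$. So $N^\perp$ is integrable, and coordinates adapted to its leaves and to the integral curves of $N$ give \eqref{line}. A field $\xi\in\g$ preserves both foliations, the metric and $N$. This gives its form and \eqref{linelaws}. Finally, $\xi-cN$ commutes with $N$, so it vanishes along an integral curve of $N$ if it vanishes at one point of it.
\end{proof}

In this situation we always take for $t$ a Lie coordinate. Then $q$ is a polynomial in $t$ of degree at most $d$.

\section{Totally umbilical hypersurfaces with non-zero mean curvature}

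In this section $\lambda(p)\neq0$. After scaling $g$ and choosing the sign of $N$, we may assume that $\lambda(p)=1$. We denote by $A$ a Killing field with $A(p)=N$. The first two lemmas dispose of the case $d=2$ of Lie's theorem.

\begin{lemma}\label{lem4}
In the situation of Proposition \ref{prop2}, let $u$ be a Lie coordinate. Then the algebra $\g'=\{\xi\in\g:\tau_\xi''=0\}$ is transitive, and its elements are homothetic for $\hat g$.
\end{lemma}

\begin{proof}
The second claim holds because $\tau_\xi'-2f_\xi$ is constant. For the first we may assume that $d=2$. The fields with $\tau_\xi(0)=0$ induce homothetic fields on the Riemannian manifold $S$ obtained by dividing $\{u=0\}$ by the flow of $\ell$. By \eqref{normalform}, $S$ is the product of a line and the corresponding quotient $S_\Sigma$ of $\Sigma\cap\{u=0\}$. By Lemma \ref{lem1}, the tangential parts of these fields induce a transitive family of homothetic fields on $S_\Sigma$. The one coming from $A$ has a zero and factor $f_A(0)=1$. So $S_\Sigma$ and $S$ are flat by Lemma \ref{lem2}.

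By Levi's theorem, the surjection $\g\to\mathfrak{sl}_2(\R)$ splits. Let $\eta_1,\eta_2$ be the lifts of $u\partial_u$ and $u^2\partial_u$, so that $[\eta_1,\eta_2]=\eta_2$. By \eqref{laws}, $\tau_\xi'-2f_\xi$ is a character of $\g$. It vanishes on the lifted $\mathfrak{sl}_2(\R)$, so $f_{\eta_1}=\frac12$ and $f_{\eta_2}=u$. Thus $\eta_2$ induces a Killing field on $S$. But a homothetic field with factor $\frac12$ acts on the Killing fields of a Euclidean space with weights $0$ and $-\frac12$ only. So $\eta_2$ induces zero on $S$, and $\eta_2(p)=c\,\ell$ for some $c\in\R$.

If $c\neq0$, then $\ell(\varphi)=-f_{\eta_2}(0)/c=0$ at $p$, and hence near $p$. In that case $\ell$ is a Killing field of $g$. In both cases $\eta_2-c\,\ell$ belongs to $\h$ and not to $\g'$. As $\g'$ has codimension one, $\g=\g'+\h$.
\end{proof}

\begin{lemma}\label{lem5}
In the situation of Proposition \ref{prop3} we have $d\leq1$.
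\end{lemma}

\begin{proof}
Suppose that $d=2$, and let $\kk\supset\h$ be the kernel of $\g\to\mathfrak{sl}_2(\R)$. The isotropy algebra of the action $\xi\mapsto T_\xi$ at $p$ is $\h^+=\h\oplus\R A$. On it, $f_\xi(p)$ is a character with kernel $\h$, and $f_A(p)=1$. Grade $\g$ by the weights of $-\mathrm{ad}\,A$. On $\g/\h^+=T_p\Sigma$ they are given by \eqref{weights}. On $\h^+$ they lie in $\{0,\pm\beta\}$, because $\h$ embeds in $\mathfrak{so}(T_p\Sigma)$.

The space $\g/(\kk+\R A)$ is a two-dimensional quotient of $T_p\Sigma$ on which $\mathrm{ad}\,A$ has trace zero. So two of the numbers \eqref{weights} add up to zero. This forces $\beta=2$, and the weights of $\g/\kk$ are $-1,0,1$. The spaces $\g_{-1}$ and $\g_3$ are then lines, $\kk_{-1}=0$, $\kk_3=\g_3$ and $\g_4=0$. Hence
$$\mathfrak m=\kk_0\oplus\kk_1\oplus\kk_2\oplus\kk_3$$
is preserved by $\g_{-1}$, $\g_0$ and $\g_1$, and $\mathrm{ad}\,A$ has non-zero trace on $\mathfrak m$.

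Choose $\eta_\pm\in\g_{\pm1}$ outside $\kk$. Their bracket lies in $\g_0\subset\h^+$ and not in $\kk$. So $[\eta_+,\eta_-]=cA+\eta$ with $c\neq0$ and $\eta\in\h\cap\g_0$. Since $[\eta,\eta_-]\in\kk_{-1}=0$, the linear isotropy of $\eta$ annihilates the null vector $k_-$. Its eigenvalues are therefore purely imaginary. The same is then true of $\mathrm{ad}\,\eta$ on $\g/\h$ and on $\h$, so $\mathrm{ad}\,\eta$ has trace zero on $\mathfrak m$. The commutator $[\mathrm{ad}\,\eta_+,\mathrm{ad}\,\eta_-]$ also has trace zero on $\mathfrak m$. This contradicts $c\neq0$.
\end{proof}

The following theorem answers the first question.

\begin{theorem}\label{theo1}
Let $(M,g)$ be a locally homogeneous Lorentzian manifold of dimension $n+1\geq4$. Let $\Sigma$ be a non-degenerate totally umbilical hypersurface whose mean curvature does not vanish at $p$. Then, near $p$ and up to a constant factor in $g$, one of the following holds, where $x\in\R^{n-2}$.
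\begin{itemize}
\item[(1)] The metric is conformally flat, and $\Sigma$ corresponds to a part of a hyperplane or of a quadric $\la y-y_0,y-y_0\ra=\mathrm{const}$ in Minkowski space.
\item[(2)] The metric is conformal to a locally homogeneous plane wave
$$2\,du\,dv+\big(\rho(u)z^2+\la\Phi(u)x,x\ra\big)du^2+dz^2+|dx|^2$$
which is not conformally flat, and $\Sigma=\{z=0\}$.
\item[(3)] We have
$$g=z^{-2}\big(2\,du\,dv+h(z)\,du^2+dz^2+|dx|^2\big),\qquad z>0,$$
where $h=\pm z^m$ with $m\in\R\setminus\{0,1,2\}$, or $h=\pm\log z$. Here $\Sigma=\{z=\zeta(u)\}$ with $2\zeta''=h'(\zeta)$.
\item[(4)] We have
$$g=\varepsilon_1dz^2+\varepsilon_2e^{2bz}dy^2+e^{2az}g_L,\qquad ab(a-b)\neq0,\quad\varepsilon_i=\pm1,$$
where $L$ is flat or a locally homogeneous plane wave. Here $\Sigma=\Gamma\times L$, where $\Gamma$ is a non-null geodesic of $e^{-2az}(\varepsilon_1dz^2+\varepsilon_2e^{2bz}dy^2)$ on which $y$ is not constant.
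\item[(5)] We have
$$g=\frac{dt^2}{(v+t)^2}+\frac{2\,du\,dv+|e^{uC}dx|^2}{v+t},\qquad v+t>0,$$
where $C$ is a real matrix which is not skew-symmetric, and $\Sigma=\{t=0\}$.
\end{itemize}
Conversely, the metrics in (3), (4) and (5) are locally homogeneous, and the given hypersurfaces are totally umbilical with non-zero mean curvature. For every plane wave in (2), the same is true of some metric in its conformal class.
\end{theorem}

\begin{proof}
If $\dim F\leq1$, then (1) holds by Lemma \ref{lem3}. So we assume that $\dim F\geq2$. Whenever we reach a plane wave as in (2), it is understood that (1) holds if that plane wave is conformally flat.

\medskip

\emph{First case: $D$ is non-degenerate and $\dim D\geq2$.} By Proposition \ref{prop1}, $\hat g=g_B+g_L$ is a product, with $TB=D$ and $TL=F$. Moreover $\Sigma=\Gamma\times L$, with $\Gamma$ totally geodesic in $B$. Each $\xi\in\g$ is a sum of homothetic fields of $B$ and $L$, with the same constant factor $f_\xi$. The $L$-component of $A$ vanishes at $p$ and $f_A=1$. By Lemma \ref{lem2}, $L$ is flat or a locally homogeneous plane wave.

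If $B$ is flat, we obtain (1), or (2) with $\rho=0$. Assume that it is not. By Lemma \ref{lem3}, its sectional curvature is a function $\kappa$ on $B$, and $\xi(\kappa)=-2f_\xi\kappa$. So $\kappa$ has no zeros and is not constant, and Schur's lemma gives $\dim B=2$. If $\xi(p)\in F$, then $\xi(\kappa)(p)=0$ and hence $f_\xi=0$. Thus $\varphi$ is a function on $B$.

The metric $g_1=e^{2\varphi}g_B$ has a transitive algebra of Killing fields preserving $d\varphi\neq0$. Suppose that $d\varphi$ is null. Then $\varphi$ is harmonic, and a non-zero field of this algebra with $\xi(\varphi)=0$ is null. A null Killing field on a surface is parallel. So $g_1$ is flat, and then so is $g_B$, a contradiction.

Hence $\varphi=az$, where $a\neq0$ is constant and $dz$ is a unit form for $g_1$. Write $g_1=\varepsilon_1dz^2+\varepsilon_2w^2dy^2$. The Laplacian $\varepsilon_1w_z/w$ of $z$ is invariant, so we may take $w=e^{bz}$. Then $\kappa=\varepsilon_1b(a-b)e^{2az}$. Since $N(z)\neq0$, the coordinate $y$ is not constant on $\Gamma$. This is (4).

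\medskip

\emph{Second case: $D$ is degenerate.} We use Proposition \ref{prop2} with a Lie coordinate $u$, and by Lemma \ref{lem4} we choose $A$ in $\g'$. By Lemma \ref{lem1}, the tangential parts of the fields in $\g'$ are homothetic for $\hat g_\Sigma$. They are transitive, and that of $A$ vanishes at $p$ and has factor $1$. By Lemma \ref{lem2}, $\hat g_\Sigma$ is flat or a plane wave with null field $\ell$.

If $\mu_z\equiv0$, then $h=\rho(u)z^2$ and $\hat g$ is a plane wave of the form in (2). Its homothetic fields are transitive, and like every plane wave it has one with factor $1$ vanishing at $p$. So it is locally homogeneous.

Otherwise $\sigma_z=1$, and by Remark \ref{rem1} we may assume that $\sigma=z$. For $\xi\in\g'$ we have $\xi(z)=f_\xi z$. Taking Hessians gives
\begin{equation}\label{hz}
\xi(h_z)=(f_\xi-2\tau_\xi')h_z .
\end{equation}
So $h_z/(zh_{zz})$ is invariant, and $h_z=c(u)z^{m-1}$ for a constant $m$. As $\mu\mu_z\neq0$, we have $c\neq0$ and $m\neq1,2$. For $\xi=A$ we have $\tau_A=\tau_A'u$, and \eqref{hz} becomes
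$$\tau_A'\,u\,c'+(m-2+2\tau_A')\,c=0 .$$
At $u=0$ this gives $2\tau_A'=2-m\neq0$, and then $c$ is constant.

If $\hat g_\Sigma$ were not flat, $\ell$ would have weight $2$ by Lemma \ref{lem2}. But its weight is $2-\tau_A'$. So $\hat g_\Sigma=2\,du\,dv+|dx|^2$. After removing a function of $u$ from $h$ and rescaling $u$ and $v$, we get the metric in (3). The hypersurface $\Sigma$ is a union of leaves of $F$, so Remark \ref{rem1} gives its equation.

\medskip

\emph{Third case: $\dim D=1$.} By \eqref{line},
\begin{equation}\label{conf}
\sigma^2g=\varepsilon\sigma_t^2dt^2+g_0 .
\end{equation}
By Lemma \ref{lem5} and \eqref{linelaws}, the function $q_t$ is invariant. So $q=\alpha t+s(y)$ with $\alpha$ constant, and $\tau_A'=\alpha$. Put $T=T_A$. It vanishes at $p$ and its factor there is $1$.

Suppose first that $\alpha=0$. Taking for $g_0$ the induced metric, we have $\sigma=e^{t/s}$ and $f_\xi=\tau_\xi(0)/s$. We claim that $s$ is constant. The form $ds/s$ is invariant, so otherwise $f=f_A$ has $df(p)\neq0$. By \eqref{linelaws}, $T(f)=0$. Differentiating at $p$ gives $df\circ J=0$. Hence $\beta=1$, the vector $k=k_-$ spans the kernel of $J$, and $df(k)\neq0$. The conformal field $T$ satisfies
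$$\nabla^2_{X,X}T+R(T,X)X=2\,df(X)X-\la X,X\ra\nabla f .$$
Differentiating $T(f)=0$ twice along the geodesic with initial velocity $k$ therefore gives $2\,df(k)^2=0$. This contradiction proves the claim. So $\sigma$ depends only on $t$, and all $f_\xi$ are constant.

If $\alpha\neq0$, then by \eqref{line} we can choose $g_0$ so that $\sigma=q^{1/\alpha}$. Now \eqref{linelaws} gives
\begin{equation}\label{ds}
f_\xi=\tau_\xi'/\alpha,\qquad \LL_{T_\xi}ds=\alpha f_\xi\,ds .
\end{equation}

For every $\alpha$, the fields $T_\xi$ are thus homothetic. By Lemma \ref{lem2}, $g_0$ is flat or a locally homogeneous plane wave. If $s$ is constant or $\alpha=1$, then $\sigma_t$ depends only on $t$. In that case \eqref{conf} is a product, and we obtain (1), or (2) with $\rho=0$.

It remains to treat $\alpha\neq0,1$ and $ds\neq0$. From now on we work on $(\Sigma,g_0)$. Since $\alpha\neq1$ is an eigenvalue of $J$, we have $\beta=|\alpha-1|>0$ and $\varepsilon=1$. The weights are $\alpha,1,\ldots,1,2-\alpha$, and $\nabla s$ is the null eigenvector of weight $2-\alpha$. The fields $T_\xi$ with $f_\xi=0$ are Killing, are transitive and preserve $ds$. So $\nabla s$ is null everywhere and $\Delta s$ is constant.

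The Hessian $H=\nabla ds$ satisfies $H(\nabla s,\cdot)=0$ and $\LL_TH=\alpha H$. Its possible components have total weight $2$, $1+\alpha$ or $2\alpha$. Hence $H=0$ unless $\alpha=2$, and for $\alpha=2$ it has components only on the Euclidean space of weight $1$. Bochner's formula gives
\begin{equation}\label{bochner}
\mathrm{Ric}(\nabla s,\nabla s)=-|H|^2 .
\end{equation}

If $g_0$ is flat, it follows that $H=0$, so $g_0=2\,du\,dv+|dx|^2$ with $u=s$. In the coordinate $z=\sigma$ we have $\sigma_tdt=dz-\alpha^{-1}z^{1-\alpha}du$. We insert this in \eqref{conf}, absorb the term in $dz\,du$ into $v$, and rescale $u$ and $v$. We obtain (3) with $h=z^{2-2\alpha}$ if $\alpha\neq\frac12$, and (1) if $\alpha=\frac12$.

If $g_0$ is not flat, then $\beta=1$ by Lemma \ref{lem2}. So $\alpha=2$, and the parallel null field $\ell=\nabla u$ has weight $2$. Thus $H(\ell,\cdot)=0$, and we can normalize $ds(\ell)=1$. The null fields $\nabla s$ and $\ell$ commute. So there are coordinates $(u,s,x)$, with $u(p)=0$ and $x(p)=0$, such that
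$$\partial_u=\nabla s,\qquad\partial_s=\ell,\qquad g_0=2\,du\,ds+\gamma_u,\qquad H=\tfrac12\partial_u\gamma_u .$$
The metrics $\gamma_u$ in the variable $x$ are flat, because $g_0$ is a plane wave. The tensor $\nabla H$ vanishes on three vectors of weight $1$, and $H$ annihilates $\partial_u$ and $\partial_s$. So $\partial_u\gamma_u$ is parallel for $\gamma_u$, and the Levi-Civita connection of $\gamma_u$ does not depend on $u$. In Cartesian coordinates $x$ for $\gamma_0$, every $\gamma_u$ has constant coefficients.

Choose $\xi$ with $f_\xi=0$ and $T_\xi(p)=\partial_u$. The field $T_\xi$ preserves $ds$ and the line $\R\ell$, hence also $\ell$, $du$ and $\nabla s$. So $T_\xi=\partial_u+Y(x)$, with $Y(0)=0$ and $\LL_Y\gamma_u=-\partial_u\gamma_u$. The right side has constant coefficients, so $Y$ is linear, say $Y=-Cx$. Then $\gamma_u=|e^{uC}dx|^2$. The matrix $C$ is not skew-symmetric because $g_0$ is not flat. Since $g=q^{-2}dt^2+q^{-1}g_0$ with $q=2t+s$, we get (5) for the metric $4g$ by putting $v=s$ and rescaling $t$, $u$ and $x$.

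\medskip

\emph{The converse.} In (3), (4) and (5), $\Sigma$ is totally geodesic for $z^2g$, $e^{-2az}g$ and $(v+t)g$ respectively, and the conformal factor has non-zero normal derivative. It remains to give transitive families of Killing fields.

In (3), take $\partial_u$, $\partial_v$, the $\partial_{x_i}$ and
$$z\partial_z+x\cdot\partial_x+(1-\tfrac m2)u\partial_u+(1+\tfrac m2)v\partial_v .$$
For $h=\pm\log z$, put $m=0$ in the last field and add $\mp\frac12u\partial_v$. In (4), take $\partial_y$, the Killing fields of $L$, and $\partial_z-by\partial_y-aT$, where $T$ is homothetic on $L$ with factor $1$. In (5), take the $\partial_{x_i}$ and
$$\partial_u-(Cx)\cdot\partial_x,\qquad \partial_v-\partial_t,\qquad 2v\partial_v+2t\partial_t+x\cdot\partial_x .$$

Finally, let $\hat g$ be a plane wave as in (2), and let $\xi$ be a Killing field with $\xi(u)=\tau(u)\neq0$. Its flow preserves the curvature, so the spectrum of $\tau^2\mathrm{diag}(\rho,\Phi)$ is constant. Hence $\tau^2\rho$ is constant. The tangential part of $\xi$ along $\{z=0\}$ thus preserves $\hat g_\Sigma$ and $\rho\,du^2$. Extended independently of $z$, it is a Killing field of $z^{-2}\hat g$. Such fields are transitive along the slices $\{z=\mathrm{const}\}$. Together with $2v\partial_v+z\partial_z+x\cdot\partial_x$, they show that $z^{-2}\hat g$ is locally homogeneous on $\{z>0\}$.

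Let $\zeta>0$ solve $\zeta''=\rho\zeta$. The flow of the $\hat g$-Killing field $\zeta\partial_z-\zeta'z\partial_v$ carries $\Sigma$ to $\{z=\zeta(u)\}$, which has non-zero mean curvature for $z^{-2}\hat g$.
\end{proof}

\begin{remark}
Every conformally flat manifold contains totally umbilical hypersurfaces with non-zero mean curvature. The homogeneous ones are studied in \cite{HT}. The metrics in (3) are of the type introduced by Siklos \cite{S}. They include the Kaigorodov and Schr\"odinger spacetimes, while (4) includes the Lifshitz spacetimes. Photon surfaces obtained from geodesics of a two-dimensional factor, as in (4), appear in \cite{GW}.
\end{remark}

\begin{corollary}
A locally homogeneous Lorentzian manifold of dimension at least four has a spacelike totally umbilical hypersurface with non-zero mean curvature at $p$ if and only if, near $p$, it is conformally flat or as in (4) with $L$ Euclidean.
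\end{corollary}

\begin{proof}
The hypersurfaces in (2), (3) and (5) contain the null direction $\partial_v$. In (4), $\Gamma\times L$ is spacelike exactly when $L$ is Riemannian and $\Gamma$ is spacelike.
\end{proof}

\section{Totally geodesic hypersurfaces}

We turn to the second question. Cases (a) and (b) below correspond to the spaces in \cite{N}. The four cases may overlap.

\begin{theorem}\label{theo2}
Let $\Sigma$ be a non-degenerate totally geodesic hypersurface, with induced metric $g_\Sigma$, of a locally homogeneous Lorentzian manifold $(M,g)$ of dimension at least four. Near any $p\in\Sigma$, one of the following holds.
\begin{itemize}
\item[(a)] We have $g=g_L+w^2g_B$, where $B$ has constant curvature and is flat unless $w$ is constant. The manifold $L$, which may be a point, has a transitive algebra of Killing fields preserving $dw/w$. Here $\Sigma=L\times\Gamma$, with $\Gamma$ totally geodesic in $B$.
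\item[(b)] We have $g=g_\Sigma+\varepsilon q^{-2}dt^2$ and $\Sigma=\{t=0\}$. A Lie algebra acts transitively on $\Sigma$ by Killing fields $T_\xi$, and it acts on the line by fields $\tau_\xi\partial_t$ with polynomial coefficients of degree at most two. The image of the isotropy algebra of $p$ is spanned by a field $q_0\partial_t$ with $q_0(0)>0$. The function $q$ is determined by $q(\cdot,p)=q_0$ and $[T_\xi+\tau_\xi\partial_t,q\partial_t]=0$.
\item[(c)] We have $g=g_\Sigma+w^2dz^2$ and $\Sigma=\{z=0\}$, where $w^2du$ is dual to a null Killing field $\ell$ of $\Sigma$ for some function $u$. The Killing fields $T$ of $\Sigma$ for which $[T,\ell]$ is a constant multiple of $\ell$, and $T(u)$ is a polynomial in $u$ of degree at most two, are transitive.
\item[(d)] We have $g=2\,du\,dv+h(z)\,du^2+dz^2+g_L$, where $h=\pm e^{bz}$ with $b\neq0$, and $L$ is Riemannian and locally homogeneous. Here $\Sigma=\{z=\zeta(u)\}$ with $2\zeta''=h'(\zeta)$.
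\end{itemize}
Conversely, all these metrics are locally homogeneous and all these hypersurfaces are totally geodesic.
\end{theorem}

\begin{proof}
If $\dim D=1$, we can take $\sigma=1$ in Proposition \ref{prop3}, and we obtain (b). So let $\dim D\geq2$. By Proposition \ref{prop1}, $\varphi$ is constant along $D$.

Suppose that $D$ is non-degenerate. Then $\hat g$ is a product, so $g=g_L+w^2g_B$, with $TB=D$ and with $w=e^\varphi$ a function on $L$. The fields of $\g$ project to Killing fields of $L$ preserving $d\varphi$. By Lemma \ref{l3alias}, the sectional curvature of $B$ is a function $\kappa$ on $B$, and $\xi(\kappa)=-2f_\xi\kappa$. If $\varphi$ is constant, so is $\kappa$. Otherwise some $\xi$ with $\xi(p)\in F$ has $f_\xi\neq0$, which forces $\kappa=0$. This is (a).

Suppose now that $D$ is degenerate, and apply Proposition \ref{prop2} with a Lie coordinate. If $\mu_z\equiv0$, then $h=\rho(u)z^2$. Let $\zeta>0$ solve $\zeta''=\rho\zeta$. Substituting $z=\zeta\tilde z$ and moving along $\ell$ for a time $-\frac12\zeta\zeta'\tilde z^2$, we turn \eqref{normalform} into $\hat g_\Sigma+\zeta^2d\tilde z^2$. After adding $\log\zeta$ to $\varphi$, and changing $u$ accordingly, we may therefore assume that $h=0$. Then \eqref{laws} gives $\tau_\xi'''=2f_\xi''=0$. We obtain (c) with $w=e^\varphi$, the required fields being the tangential parts of the elements of $\g$.

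If $\mu_z\neq0$, then $\varphi$ depends only on $u$, by part (3) of Proposition \ref{prop2}. So we may start again with the choice $\varphi=0$, for which $f_\xi=0$ and $\tau_\xi''=0$. In view of the previous paragraph, we may still assume that $\mu_z\neq0$. Then $\mu_z/\mu$ is a constant $b\neq0$. By Remark \ref{rem1}, we may arrange that $\mu$ is a constant multiple of $e^{bz}$. By \eqref{laws}, $\xi(z)=-2\tau_\xi'/b$ is then constant. So $\nabla dz$ is invariant, and so is $h_z/\mu$. After removing a function of $u$ from $h$ and translating $z$, we get $h=\pm e^{bz}$.

Each $\xi\in\g$ now preserves $\partial_z$ and $h\,du^2$. It therefore projects to a Killing field of the factor $g_\Sigma$ in \eqref{normalform}. If $\xi(p)=\partial_z$, the projection $Y$ vanishes at $p$ and $\tau_\xi'\neq0$. Thus $\nabla Y(p)$ has two null eigenvectors, $\ell$ and $k$, with opposite non-zero eigenvalues, and its other weights are zero.

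The curvature tensor of $g_\Sigma$ and all its covariant derivatives are preserved by $Y$. They vanish when one argument is $\ell$, because $\ell$ is parallel. Counting weights, we see that they also vanish at $p$ when one argument is $k$. A locally homogeneous metric is real analytic, so the holonomy algebra annihilates $k$. Hence $k$ extends to a parallel field and $g_\Sigma=2\,du\,dv+g_L$. The factor $L$ is locally homogeneous, since the tangential part of a Killing field along it is Killing. This is (d), and the equation of $\Sigma$ follows from Remark \ref{rem1}.

Conversely, the hypersurfaces are totally geodesic by inspection or by Remark \ref{rem1}. In (a), use the Killing fields of $B$ and the fields $T-T(\log w)\,y\cdot\partial_y$. Here $T$ runs over the given algebra, and $y$ are Cartesian coordinates on $B$ if $w$ is not constant. In (b), the fields $T_\xi+\tau_\xi\partial_t$ are Killing and transitive. In (c), the function $f=-T(\log w)$ is affine in $u$, and $\partial_z$ and the fields
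$$T+fz\partial_z-\tfrac12f'z^2\ell$$
are Killing. In (d), use $\partial_u$, $\partial_v$, $\partial_z-\frac b2(u\partial_u-v\partial_v)$ and the Killing fields of $L$.
\end{proof}

\section{Properties of the ambient spaces}

We finish by showing that none of the cases of Theorem \ref{theo1} can be absorbed in another. We view $W$ as an operator on bivectors.

\begin{proposition}\label{prop4}
In cases (2) and (3) of Theorem \ref{theo1}, the Weyl operator is nilpotent and non-zero. In case (4), its eigenvalues are real and not all zero. In case (5), it has non-real eigenvalues. Metrics from different cases are never locally conformal.
\end{proposition}

\begin{proof}
For a metric $2\,du\,dv+h(u,y)du^2+|dy|^2$, the only components of $W$ are the $W(\partial_u,\partial_{y_i},\partial_{y_j},\partial_u)$. They form the trace-free part of $-\frac12h_{y_iy_j}$. This settles (2) and (3).

The metric in (4) is conformal to a product $B\times L$ in which the surface $B$ has non-zero curvature. If $L$ is flat, $W$ is a non-zero real multiple of the identity on each of $\Lambda^2TB$, $TB\wedge TL$ and $\Lambda^2TL$. If $L$ is a plane wave, one adds an operator which strictly raises the weights of Lemma \ref{lem2}, with $TB$ given weight $1$. This does not change the eigenvalues.

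In (5), put $q=v+t$, $g_0=2\,du\,dv+|e^{uC}dx|^2$ and $\psi=q^{-1/2}$. For the conformal metric $g_0+\psi^2dt^2$ we have $R(N,\cdot,\cdot,N)=-\psi^{-1}\nabla d\psi$, where $\nabla$ refers to $g_0$. By Lemma \ref{lem1}, the Weyl operator preserves $N\wedge T\Sigma$, and up to sign it acts there as $E=W(N,\cdot,\cdot,N)$. By \eqref{bochner}, $(n-1)E$ is the trace-free part of
$$-(n-2)\frac{\nabla d\psi}{\psi}-\mathrm{Ric}_{g_0}
=-\frac{3(n-2)}{4q^2}\,dv^2+\frac{|C+C^{T}|^2}{4}\,du^2+\frac{n-2}{2q}\,\nabla dv .$$
The last term involves only $dx$. The coefficients of $du^2$ and $dv^2$ have opposite signs, so $E$ has non-real eigenvalues on the plane spanned by $\partial_u$ and $\partial_v$.

It remains to separate (2) from (3). In both cases $W$ determines the line $\R\partial_v$. Two conformal metrics for which this line field is parallel differ by a function of $u$, and such a factor takes plane waves to plane waves. But the metric $z^2g$ in (3) is not a plane wave, because $h'''\neq0$.
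\end{proof}

\begin{corollary}
In dimension four, the five cases of Theorem \ref{theo1} have Petrov types O, N, N, D and I respectively. In particular, every photon surface in a locally homogeneous spacetime of Petrov type II or III is totally geodesic.
\end{corollary}

\begin{proof}
The first three types are clear from the proof above. In (4), the metric is conformal to a product of two surfaces and $W\neq0$, so the type is D. In (5), $N\wedge T\Sigma$ is a real form of the space of bivectors for the complex structure given by the Hodge star. So the Weyl operator is, up to sign, the complexification of $E$. It has two non-real conjugate eigenvalues and one real eigenvalue, so the type is I.
\end{proof}

\makeatletter
\immediate\write\@auxout{\string\newlabel{l3alias}{{3}{}}}
\makeatother

\end{document}
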